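\documentclass[oneside,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\U}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}\newcommand{\su}{\mathfrak{su}}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\la}{\lambda}\newcommand{\om}{\omega}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rank}}
\title{Cohomogeneity one manifolds with positive Euler characteristic:\\ arbitrary compact groups}
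\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine all primitive cohomogeneity one actions of compact connected Lie
groups on closed simply connected manifolds of positive Euler characteristic.
The group $G_2$ has eight such actions, $F_4$ has twelve, and $E_6,E_7,E_8$
have none.
\end{abstract}

\section*{Introduction}

An action of a compact Lie group $G$ has cohomogeneity one if some orbit is a
hypersurface. On a closed simply connected manifold it is encoded by three
isotropy groups $H\subset K_+,K_-$. This description has produced many examples
in Riemannian geometry, but there are too many such triples for a general list.
Positive Euler characteristic is a natural restriction. For homogeneous spaces
it means that the isotropy group has maximal rank, and the classification is due
to Borel and de Siebenthal \cite{BdS}. We prove the counterpart in cohomogeneity
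one.

Call the action on $M$ \emph{primitive} if $M$ has no equivariant map to $G/L$
with $L\ne G$, and \emph{minimal} if no proper connected normal subgroup has the
same orbits. Alekseevsky and Podest\`a \cite{AP} treated a large class of actions
with $\chi(M)>0$. Frank \cite{Fr} studied the primitive actions of the classical
simple groups. He also showed that a minimal primitive action of a non-simple
group is an action on a rank one symmetric space, unless the group is covered by
$G'\times\SU(2)$ with $G'$ simple. These products and the exceptional groups were
left open. DeVito and Kennard \cite{DK} dealt with them when $M$ has singly
generated or four-periodic rational cohomology.

We call a linear action on a compact rank one symmetric space \emph{elementary}
if it has a fixed point, or $G=\SO(3)$ acts on $S^4$ or $\C P^2$, or
$G=G^1\times G^2$ acts on the sphere or on the complex or quaternionic projective
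space of $V^1\oplus V^2$, with $G^i$ transitive on the unit sphere of $V^i$.
Groups are considered up to finite covers.

\begin{thm}\label{thm:main}
Let a compact connected Lie group act almost effectively, minimally and
primitively with cohomogeneity one on a closed simply connected manifold $M$ with
$\chi(M)>0$. Then the action is elementary or equivalent to an entry of
Tables 1--4 in the appendix. Conversely, every entry defines such an action, and
different entries are inequivalent.
\end{thm}

Minimality can be dropped. A \emph{normal extension} of an action is its product
with the commuting action of a connected subgroup of
$(N_G(H)\cap N_G(K_+)\cap N_G(K_-))/H$; see \cite[\S1]{Ho}.

\begin{thm}\label{thm:ext}
With the other hypotheses unchanged, the primitive actions that are not minimal
are the normal extensions by $S^1$ or $\SU(2)$ of the actions in
Theorem \ref{thm:main}, and the normal extensions of the six entries of Table 5
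by the circle $T/S$ defined there.
\end{thm}

\begin{cor}\label{cor:all}
The closed simply connected cohomogeneity one $G$-manifolds with $\chi>0$ are the
bundles $G\times_LF$, where $L\subset G$ is connected of maximal rank and acts on
$F$, modulo the kernel, by one of the actions in Theorems \ref{thm:main} and
\ref{thm:ext}.
\end{cor}

Frank's tables are not used in the proof, and the result adds to them even for
classical groups (we refer to the arXiv version of \cite{Fr}). For example, the
equation $k(l+1)+l=0$ in his case 3a for $\SU(n)$ has the solution $k=l=-2$
besides $k=l=0$. This gives row 1 with the plus sign and $i\ge2$, which his tables
omit. They also omit row 3 for $r\ge5$.

Many individual entries are known, for instance as actions on symmetric spaces
\cite{Ko} or on projective varieties \cite{Ak,Pa}. The pairs of simple roots in
Table 1 are those of Pasquier's classification of horospherical varieties
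\cite{Pa}. Our main tool is the restriction of roots to a torus of corank one,
an idea from B\'erard Bergery's work on positively curved homogeneous spaces
\cite{BB,WZ}.

Section 1 fixes notation. Section 2 treats non-simple groups, following Frank.
Section 3 divides the remaining problem into cases, which are settled in
Sections 4--9. Section 10 completes the proofs.

\section{Preliminaries}

\subsection{Group diagrams and primitivity}

The following facts are in \cite[\S1]{GWZ} and \cite[\S1]{Ho}. The manifold $M$ is
the union of two disc bundles over $G/K_\pm$, glued along $G/H$, and
$K_\pm/H=S^{l_\pm}$. We call $K_\pm$ the two \emph{sides}. Diagrams give
equivalent actions exactly when they are related by exchanging the sides, by
automorphisms of $G$, and by conjugating $K_-$ with an element of $N_G(H)^0$.

As $M$ is simply connected, $l_\pm\ge1$ and $H$ is generated by the groups
$H\cap K_\pm^0$. If $l_-\ge2$, then $\pi_1(M)=\pi_1(G/K_+)$, so $K_+$ is connected,
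and $H\cap K_-^0=H^0$. The same holds with the signs exchanged. If both
$l_\pm\ge2$, all three groups are connected. An action with a fixed point is
elementary.

Since $\chi(M)=\chi(G/K_+)+\chi(G/K_-)-\chi(G/H)$, we have $\chi(M)>0$ if and only
if $H$ has corank one and some side has maximal rank. We let $K_+$ have maximal
rank, and we arrange $l_+=1$ if one of $l_\pm$ equals $1$.

Call a diagram \emph{generating} if $\fk_+$ and $\fk_-$ generate $\fg$. The group
generated by $K_\pm$ is connected, and it is closed because it has maximal rank.
So the action is primitive if and only if the diagram stays generating under all
conjugations of $K_-$ by $N_G(H)^0$. In particular:
\begin{equation}\label{eq:prim}
\text{a generating diagram is primitive if $N_G(H)^0$ normalizes $\fk_+$ or $\fk_-$.}
\end{equation}

For a side $K$, let $N$ be the identity component of the kernel of the slice
representation. Write $\fk=\fn\oplus\fk^e$, and let $K^e$ be the effective quotient
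of $K^0$. In a generating diagram $\fn_+\cap\fn_-$ is an ideal of $\fg$ inside
$\fh$. Hence
\begin{equation}\label{eq:ker}
\fn_+\cap\fn_-=0.
\end{equation}

\subsection{The torus of $H$}

In the rest of this section $G$ is simply connected and semisimple of rank $r$.
Let $S$ be a maximal torus of $H$, and let $T\supset S$ be a maximal torus of $G$,
chosen in $K_+$ unless we say otherwise. Let $\Phi$ be the root system, with unit
root vectors $E_\be$. Long roots have squared length $2$. We use Bourbaki's
notation $e_i,\al_i,\om_i$, and $\theta$ is the highest root.

Let $\la$ be the primitive weight with kernel $S$; it is unique up to sign. We
call $S$ \emph{regular} if $\la$ is not a multiple of a root. Then $T$ is the only
maximal torus containing $S$. Otherwise $S$ is \emph{singular}, $\la$ is a multiple
of a root $\al$, and $\fs$ has centralizer $\fs\oplus\su(2)_\al$. The maximal tori
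containing $S$ then correspond to the lines in $\su(2)_\al$.

In either case the normalizer of $\fh$ lies in the sum of $\fh$ and the centralizer
of $\fs$. If two different maximal tori containing $S$ normalize $\fh$, then
$\SU(2)_\al$ centralizes $H^0$.

\begin{lem}\label{lem:supp}
Let $v=\sum c_\be E_\be$ be a root vector, with root $\mu$, of a compact subalgebra
with Cartan subalgebra $\fs$. Call $\{\be: c_\be\neq0\}$ its \emph{support}.
\begin{enumerate}
\item[(a)] $\sum|c_\be|^2(\be,\la)=0$.
\item[(b)] If no two roots of the support differ by a root, the support has at
most two elements.
\item[(c)] If $S$ is singular, the $S$-weight space $\fg_\mu$ is an irreducible
$\SU(2)_\al$-module of dimension $1$, $3$ or $4$. In dimension $3$, $v$ is conjugate
to a zero weight vector. Dimension $4$ occurs only in $G_2$, and then $v$ is
conjugate to a multiple of the cubic $x^3+y^3$.
\end{enumerate}
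\end{lem}
\begin{proof}
We have $[v,\bar v]\in\fs_\C$, which gives (a). In (b) the roots are pairwise
non-acute and lie on a line that misses the origin. In (c), $\fg_\mu$ is spanned by
an $\al$-string, and the $\su(2)_\al$-component of $[v,\bar v]$ is the moment map.
On $\C^2$ this map vanishes only at $0$. On $\R^3\otimes\C$ it is the cross product
of the real and imaginary parts. On cubics use the Kempf--Ness theorem: the
nonzero closed $\mathrm{SL}_2$-orbits are those of the multiples of $x^3+y^3$.
\end{proof}

\subsection{Properties of the isotropy groups}

Let $K$ be a side of maximal rank, and take $T\subset K$. Its root system is
$\Phi(K)=\Phi(N)\sqcup\Phi^e$. If $l\ge3$, then \emph{$\la$ is a weight of the slice
representation of $K^0$}. Indeed, for the transitive actions on odd spheres, slice
weights are nonzero and are proportional only if equal or opposite. So the
$S$-fixed vectors have weights $\pm k\la$ for a single $k$. Then $\ker(k\la)$ lies
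in $H\cap K^0=H^0$ and centralizes $S$, which forces $k=\pm1$.

We sort the transitive actions on spheres into three types.

\emph{Complex type:} $K^e=\SU(m),\U(m),\Sp(m)$ or $\Sp(m)\U(1)$, including the case
$l=1$. Here $T$ normalizes $\fh$, and $H$ has the roots
$\Psi=\Phi(K)\cap\la^\perp$. Fix a base $\Delta(\Psi)$. If $l=1$, then $K^0=TH^0$.
If $l\ge3$, then $\Phi^e$ is $A_k$ or $C_k$, and a base of $\Phi(K)$ is obtained by
adding one root $\al_K$ to $\Delta(\Psi)$. This root is an end node of $\Phi^e$,
the short end if $\Phi^e=C_k$ with $k\ge2$, and
\[\la(\al_K^\vee)=\pm1.\]
Conversely, such data give a sphere $K/H$, namely the unit sphere of the
representation with extreme weight $\la$. We write $\al_\pm$ for $\al_{K_\pm}$, and
$\Psi_\pm=\Psi\cap\Phi^e_\pm$. The system $\Psi_\pm$ is empty or irreducible.

\emph{Real type:} $K^e=\SO(2m)$ or $\Sp(m)\Sp(1)$ with $m\ge2$, $\Spin(7)$ or
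$\Spin(9)$. Here $T$ does not normalize $\fh$. There are orthogonal roots
$\be_1,\be_2\in\Phi^e$ such that $2\la=\be_1-\be_2$ is not a root and $\fh$ has a
root vector with support $\{\be_1,\be_2\}$. If $K^e=\SO(2m)$, then $T$ and $H^0$
generate $K^0$.

\emph{Even type:} $K^e=\SO(2m+1)$ or $G_2$. These are the sides of corank one. They
have maximal torus $S$, and the roots of $K$ outside $H$ are the short roots of
$K^e$ (both roots if $m=1$).

\begin{lem}\label{lem:short}
Let $G$ be simple of rank $r\ge2$. Up to automorphisms:
\begin{enumerate}
\item[(a)] If $K$ is complex and $\la\in\operatorname{span}\Phi^e$, then
$(\Phi,\Phi^e,\la)$ is $(A_r,A_r,\om_1)$, $(B_3,A_3,\om_3)$, $(C_r,C_k,\om_1)$ or
$(G_2,A_2,\om_1)$.
\item[(b)] If $K$ is real, then either $G=\Spin(n)$, $n\ge5$, and $\la=e_1$; or
$G=\Spin(7),\Spin(9)$ and $\la$ is the spin weight; or $G=\Sp(n)$, $n\ge3$, and
$\la=e_1+e_2$; or $G=F_4,G_2$ and $\la$ is a short root.
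\end{enumerate}
\end{lem}
\begin{proof}
In (a), $|\la|^2=\frac{k}{2(k+1)}|\al_K|^2$ for $A_k$ and $|\la|^2=\frac12$ for
$C_k$. In (b), $|\la|^2=\frac14(|\be_1|^2+|\be_2|^2)\le1$, with equality if $\Phi$ is
simply laced. The nonzero weights of squared length less than $1$ are $\om_1$ in
$A_r$, $C_r$, $G_2$ and $\om_3$ in $B_3$. Their squared lengths are
$\frac r{r+1},\frac12,\frac23,\frac34$. The weights of length $1$ are $e_1$ in $B_r$
and $D_r$, $\om_4$ in $B_4$, $\om_2$ in $C_r$, and the short roots of $F_4$. Now
compare, noting that $2\om_1$ is a root of $C_r$.
\end{proof}

\subsection{Root systems}

For $\Gamma\subset\Phi$ put $\gen\Gamma=\Phi\cap\Z\Gamma$. This is the root system of
the subalgebra generated by $\ft$ and the $E_{\pm\gamma}$, $\gamma\in\Gamma$. The
set $\Gamma$ is a \emph{$\pi$-system} if no two of its elements differ by a root.
By Dynkin \cite{Dy}, each connected component of a $\pi$-system is then a base of a
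component of $\gen\Gamma$, or such a base together with the lowest root. So its
diagram is a Dynkin diagram or an extended one, which we write $X_r^{(1)}$.

Outside $G_2$, comparing lengths shows:
\begin{equation}\label{eq:orth}
\text{if $(\be,\gamma)\le0$ and $\be-\gamma$ is a root, then $\be,\gamma$ are short
and orthogonal.}
\end{equation}

\section{Groups that are not simple}

\begin{prop}\label{prop:nonsimple}
A minimal action with a generating diagram and $\rk G\ge2$ has $l_-\ge2$, and one
of the following holds:
\begin{enumerate}
\item the action is elementary;
\item $G$ is simple;
\item $G=G'\times\SU(2)$ with $G'$ simple, $l_-=2$, and $\fk_-^e\cong\su(2)$ projects
nontrivially to both factors.
\end{enumerate}
In case 3, $S$ is regular and $K_+$ is complex. A primitive action of a group of
rank one is elementary.
\end{prop}
\begin{proof}
If $l_\pm=1$, both sides normalize $\fh$. Then $\fh=0$ and $\rk G=1$.

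The next argument is that of \cite[\S2]{Fr}. Let $G=G^1\times\dots\times G^s$ with
$s\ge2$ and each factor simple or a circle. In a transitive action on a sphere,
some simple or one-dimensional ideal is already transitive. As $K_+$ has maximal
rank, we may assume $\fk_+=\fh+(\fk_+\cap\fg^1)$. Let $p$ be the projection to the
sum $\fg''$ of the other factors. Then $p(\fk_+)=p(\fh)$, so $p(\fk_-)=\fg''$. Write
$\fk_-=\fh+\fa$ with $\fa$ a simple or one-dimensional ideal. Since $\fh$ maps onto
$\fg''/p(\fa)$, minimality gives $p(\fa)=\fg''$. Hence $s=2$.

Suppose $\fg^2\subset\fk_-$. Then we can take $\fa=\fg^2$, and projecting to $\fg^1$
shows $\fg^1\subset\fk_+$. So $G^1$ and $G^2$ are transitive on the two spheres.
Thus $M$ is the quotient of their join by the free linear action of
$H/\bigl((H\cap G^1)\times(H\cap G^2)\bigr)$. This group is connected because $M$
is simply connected, so the action is elementary.

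Otherwise the ideal $\fk_-\cap\fg^2$ of $\fg^2$ vanishes. Then $K_-$ has corank one
and $G^2$ has rank one. So $\fa\cong\fg^2$ is transitive on an even sphere, which
gives case 3. A root vector of $\fa$ involves roots of both factors, and their
difference is a multiple of $\la$. So $S$ is regular. If $K_+$ were real, then
$\fk_+^e$ would contain $\fg^2$ and $H$ would project onto $G^2$, contrary to
minimality.

In rank one, an action without a fixed point has $G=\SU(2)$, and $K_\pm^0$ are
different circles. By primitivity $H$ is not central, so we may assume that
$H\cap K_+^0$ is not central. It normalizes $K_-^0$. Hence the two axes are
perpendicular, $H\cap K_+^0=\Z_4$, and $H\cap K_-^0$ is $\Z_2$ or $\Z_4$. These are
the actions of $\SO(3)$ on $\C P^2$ and $S^4$.
\end{proof}

\section{The general procedure}

From now on we are in case 2 or 3 of Proposition \ref{prop:nonsimple}, $G$ is
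simply connected, and there is no fixed point. Call a diagram \emph{toric} if $T$
normalizes both $\fh$ and $\fk_-$. We show that a primitive diagram without a real
side can be made toric, or else is described by two roots, apart from some cases
in $G_2$. These two classes are determined in Sections 4 and 5 for all groups at
once. Real sides occur only for the groups of Lemma \ref{lem:short}(b), and are
treated in Sections 6--9.

We use one observation twice. Suppose $\SU(2)_\al$ centralizes $H^0$ but does not
normalize $H$. Then $H$ is disconnected, so $l_+=1$ and $H=H^0(H\cap T)$. Hence
\begin{equation}\label{eq:g}
\text{some $g\in H\cap T$ has $\al(g)\neq1$, and $g$ normalizes $\fk_-$.}
\end{equation}

\begin{lem}\label{lem:cc}
A primitive diagram with two complex sides is equivalent to a toric diagram or to
row 53.
\end{lem}
\begin{proof}
Let $T'\supset S$ be a maximal torus of $K_-$. If the diagram is not toric, then
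$T\not\subset K_-$, the group $\SU(2)_\al$ centralizes $H^0$, and $\fk_-$ meets
$\su(2)_\al$ only in the line given by $T'$. If $\SU(2)_\al$ normalizes $H$, we
conjugate $T'$ to $T$.

Otherwise take $g$ as in \eqref{eq:g}. It rotates $\su(2)_\al$ about the line of $T$
and preserves the line of $T'$. So the lines are perpendicular, $\al(g)=-1$, and
$g$ acts on $\ft'$ as the reflection in $\fs$. This reflection moves $\al_-$ to
another root of $\Phi_-^e$, so $\la\in\operatorname{span}\Phi^e_-$. Apply
Lemma \ref{lem:short}(a), remembering that $S$ is singular. The case $C_r$ would
give $\su(2)_\al\subset\fk_-$. So $G=G_2$, $K_-^0=\SU(3)$, and $H$ is the kernel of
$2\la$ on $K_+=\U(2)$. All lines perpendicular to that of $T$ are conjugate under
$T$, so the diagram is unique. It exists because $g$ normalizes $\SU(3)$ and does
not lie in it.
\end{proof}

If $K_+$ is complex and $K_-$ is even, let $v$ be a highest weight vector for $\fh$
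in the complexified complement of $\fh$ in $\fk_-$. Let $\mu$ be its root. Then
$\fh$, $v$ and $\bar v$ generate the complexification of $\fk_-$.

\begin{lem}\label{lem:ce}
Let $K_+$ be complex, $K_-$ even and $G\ne G_2$. After passing to an equivalent
diagram, either the diagram is toric, or $v$ has support $\{\be_1,\be_2\}$ and
$\be_1-\be_2$ is not a root.
\end{lem}
\begin{proof}
A support with one element gives a toric diagram. By Lemma \ref{lem:supp}, it
remains to consider a singular $S$ for which $\mu$ is a short root and the support
contains $\mu$ and one of the long roots $\mu\pm\al$.

We claim that $\SU(2)_\al$ centralizes $H^0$. If not, $\delta+\al$ is a root for
some $\delta\in\Psi$. Then $\delta$ is short, and
$(\delta+\al,\mu+\al)=(\delta,\mu)+1$ is an integer. Since $\delta\ne\pm\mu$, we get
$\delta\perp\mu$. So $\delta+\mu=(\delta-\al)+(\mu+\al)$ is a root, and
$[E_\delta,v]\ne0$. But in a side of even type, the sum of $\mu$ and a root of $H$
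orthogonal to $\mu$ is never a root. This proves the claim.

An element $g$ as in \eqref{eq:g} would have $v$ as an eigenvector, which this
support rules out. So $\SU(2)_\al$ normalizes $H$, and by Lemma \ref{lem:supp}(c) we
can conjugate $v$ to a multiple of $E_\mu$.
\end{proof}

\section{Toric diagrams}

\begin{prop}\label{prop:toric}
For simple $G$, the generating toric diagrams without fixed point are those of
Tables 1, 2 and 5. Those of Tables 1 and 2 are primitive, and those of Table 5 are
not.
\end{prop}

Case 3 of Proposition \ref{prop:nonsimple} is never toric, so nothing is lost here.
If $l_+=1$, then $\fk_-$ would be an ideal, so $l_+\ge3$ and all groups are
connected. Let $\Phi_\pm$ be the roots of $K_\pm$. If $K_-$ is even, then
$\la\perp\Phi_-$. The system $\Phi$ is generated by $\Psi$, $\al_+$ and one root of
$K_-$, so $\Psi$ has rank $r-1$ or $r-2$.

\subsection{$\rk\Psi=r-1$}

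Lemma \ref{lem:short}(a) applies to each complex side. The case $A_r$ has a fixed
point. In $B_3$ and $G_2$, a complex side must be the group generated by the long
roots, and there is no even side because $\Phi\cap\la^\perp=\Psi$. So these cases
are not generating.

In $C_r$, the group $H$ is a product of blocks $\Sp(a)$ on the coordinates
orthogonal to $\la$. A complex side joins the coordinate $\la$ to at most one
block. An even side joins two blocks $\Sp(1)$ to $\Sp(2)$. The two sides together
must connect all coordinates, and neither does so alone. This gives rows 16
and 17.

\subsection{$\rk\Psi=r-2$}

Now $K_-$ is complex or $l_-=2$. In the latter case let $\al_-$ be a root of
$\Phi_-^e$ and put $\Psi_-=\emptyset$. We normalize $\la(\al_+^\vee)=1$ and put
$\varepsilon=\la(\al_-^\vee)$. So $\varepsilon=\pm1$ for a complex side and
$\varepsilon=0$ for an even one.

Let $O_\pm$ be the orbit of $\al_\pm$ under the Weyl group of $\Psi$. We may replace
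$\al_-$ by the lowest element $\al_-'$ of $-O_-$. By \eqref{eq:ker},
$\Psi=\Psi_+\cup\Psi_-$.

\emph{The base case.} If $\al_+-\al_-$ is not a root, then
$\Delta=\Delta(\Psi)\cup\{\al_+,\al_-\}$ is a base of $\Phi$. The root $\al_\pm$ is
an end of a component of $\Delta\setminus\{\al_\mp\}$ of type $A$, or the short end
of one of type $C$.

If $\al_+$ and $\al_-$ are adjacent, then $\Delta$ is a chain. We get any adjacent
pair in $A_r$, $C_r$ or $G_2$, the pair $(\al_{r-1},\al_r)$ in $B_r$, and
$(\al_2,\al_3)$ in $F_4$. If they are not adjacent, both are ends of $\Delta$. We
get $(\al_1,\al_r)$ in $A_r$, $(\al_1,\al_3)$ in $B_3$ and $(\al_{r-1},\al_r)$ in
$D_r$.

The weight $\la$ is the fundamental weight of $\al_+$ plus $\varepsilon$ times that
of $\al_-$. The value $\varepsilon=0$ is possible exactly when $\al_+$ is the only
neighbour of $\al_-$. This yields Table 1 and rows 54--56.

\emph{The case $\Psi_+\ne\Psi_-$ or $\Psi=\emptyset$.} The inner product is constant
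on $O_+\times O_-$, and we may take it to be nonpositive. Suppose we are not in
the base case.

In $G_2$, the roots $\al_\pm$ are then short and at an angle of $120^\circ$. The
vector $\la$ is a weight only for $\varepsilon=1$. This is row 59.

Otherwise \eqref{eq:orth} shows that all $\gamma_\pm\in O_\pm$ are short and that
$\gamma_+\pm\gamma_-$ are long roots. Two long roots never differ by a short root.
So $\Psi_\pm$ contains no short root, and $\Phi_\pm^e$ is $A_1$ or $C_2$. Then
$O_+\cup O_-$ is an orthonormal basis of the root lattice, so $\Phi=B_r$ with
$r\le4$. For $\varepsilon=0$, $\la$ is not a weight. For $\varepsilon=\pm1$ it is the
spin weight. We obtain rows 13 and 14, and row 57 with $r=2$.

\emph{The case $\Psi_+=\Psi_-=\Psi\ne\emptyset$.} First let both $\Phi_\pm$ be of
type $A$, with roots of squared length $c$. We may assume that $O_+$ and $O_-$
project to the same weights of $\Psi$. Then
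$(\al_+,\al_-)+(\al_+,\al'_-)=c/2$, and both terms lie in $\{0,\pm c/2\}$. So we may
assume $\al_+\perp\al_-$. Outside the base case these roots are short and
$\Phi$ is not simply laced. It contains a closed $A_{r-1}$ of short roots with
$r\ge3$, so $\Phi=C_r$. Then $\Phi_\pm=\gen{e_i\mp e_r:i<r}$, and $\la$ is
$e_1+\dots+e_{r-1}$ or $e_r$. These are rows 12 and 57.

Next let both be of type $C$. Then $\Phi$ contains two copies of $C_{r-1}$ through
one $C_{r-2}$. In $B_3$ each long root lies in only one $B_2$, so $\Phi$ is $C_r$ or
$F_4$. In either case the two copies are determined by $\Psi$, and the two signs of
$\varepsilon$ are exchanged by a reflection. These are rows 58 and 15.

In the mixed case $\Psi$ is a long $A_1$, and $\Phi_\pm$ are $C_2$ and a long $A_2$.
Then $\Phi=B_3$, and we are back in the base case $(\al_1,\al_3)$.

\subsection{Primitivity}

If $S$ is regular, or if $\al$ is not strongly orthogonal to $\Psi$, then
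$N_G(H)^0=TH$ and \eqref{eq:prim} applies. In Tables 1 and 2 this leaves the
following entries. In row 5 with the minus sign and in rows 16 and 17, $\al$ is a
root of one side. In row 10 for $B_3$ and $C_2$ and in row 11, $\SU(2)_\al$
centralizes $K_-$. So \eqref{eq:prim} applies again.

In Table 5, $\SU(2)_\al$ centralizes $H$. The reflection in $\al$ carries $\Phi_-$
to $\Phi_+$ in rows 54 and 57--59. In row 56 it carries $\al_-$ to a root
orthogonal to $\al_+$. In row 55, $E_{e_1-e_2}$ is conjugate to a combination of
$E_{2e_1}$ and $E_{-2e_2}$, and then both sides lie in $\Sp(1)\times\Sp(r-1)$. So
these diagrams are not primitive. \qed

\section{An even side with two roots}

We claim that the second alternative of Lemma \ref{lem:ce} gives the entries of
Table 3 in which $G$ has no factor $G_2$. Groups with such a factor are postponed
to Section 9. Put $d=\be_1-\be_2=q\la$, where $q$ is a positive integer.

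\subsection{The core}

Write $\Psi=\Psi^e\sqcup\Phi(N_-)$, where $\Psi^e$ is $\emptyset$, $D_m$ or $A_2$
according as $K_-^e$ is $\SO(3)$, $\SO(2m+1)$ with $m\ge2$, or $G_2$. Call
$\Phi_c=\gen{\Psi^e,\be_1,\be_2}$ the \emph{core}. The torus $T$ normalizes $\fh$ and
$\fn_-$. Hence each $E_{\be_j}$ is a highest weight vector for $\fh$ and commutes
with $\fn_-$. In particular the core is strongly orthogonal to $\Phi(N_-)$.

If $l_-=2$, then $\{\be_1,\be_2\}$ is a base of the core, which is $A_1\times A_1$,
$A_2$ or $B_2$.

If $l_->2$, then $\mu$ lies in the span of $\Psi^e$. So
$\Delta(\Psi^e)\cup\{-\be_1,-\be_2\}$ is a linearly dependent connected
$\pi$-system. The two added nodes are attached to $\Delta(\Psi^e)$ in the same way,
as prescribed by $\mu$. The only possible extended diagrams are $D_{m+1}^{(1)}$ for
$\Psi^e=D_m$ and $B_3^{(1)}$ for $\Psi^e=A_2$. In the first case the core is
$D_{m+1}$, with coordinates $e_0,\dots,e_m$ and $d=2e_0$. In the second it is
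$B_3$, with $d=e_1+e_2+e_3$.

Every core occurs, through the principal $\su(2)$, the inclusion
$\mathfrak{so}(2m+1)\subset\mathfrak{so}(2m+2)$, or $\fg_2\subset\mathfrak{so}(7)$.
If $v=c_1E_{\be_1}+c_2E_{\be_2}$, then Lemma \ref{lem:supp}(a) determines
$|c_1/c_2|$. The argument of $c_1/c_2$ can be changed by $T$, which normalizes $H$
and $K_+$. So \emph{the root data determine $\fk_-$ up to equivalence}.

\subsection{The case $l_+=1$}

By \eqref{eq:ker}, $N_-$ is trivial, so $\Phi=\Phi_c$. The group $H$ is the kernel
of $j\la$ on $K_+$ for some $j\ge1$. An element of $T$ normalizes $\fk_-$ exactly
when it lies in the kernel of $d$. So $j$ divides $q$. Conversely, each divisor
gives a diagram with $K_-=HK_-^0$, because an element of $K_-^0$ that centralizes
$S$ lies in $S$. We have $q=2$ for $D_r$ (including $A_1\times A_1$) and $B_3$,
$q=3$ for $A_2$, and $q=1$ for $B_2$. This gives rows 18--20.

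From now on $l_+\ge3$. By \eqref{eq:ker}, $\Phi(N_-)$ is empty or equal to $\Psi_+$.
We must find the roots $\al_+$ with $\gen{\Phi_c,\Phi(N_-),\al_+}=\Phi$ and
\begin{equation}\label{eq:q}
d(\al_+^\vee)=\pm q.
\end{equation}
By the \emph{chain} we mean the diagram of $\Phi^e_+$. It starts at $\al_+$, and is
of type $A$, or of type $C$ with $\al_+$ short.

\subsection{The core $D_{m+1}$, $m\ge2$}

Here $q\le2$. The projection of $\al_+$ to the span of the core is $-ae_0+\eta$,
and we may assume $a>0$. Either $\eta=0$ and $a$ is an integer, or $m\le3$, $\eta$
is the lowest weight of a standard representation of $\Psi_+\subset D_m$, and
$a\in\frac12+\Z$. Put $\gamma=e_0-e_1$. Then $(\al_+,\gamma)\le0$, with equality
only for $a=\frac12$.

If $\al_+-\gamma$ were a root, \eqref{eq:orth} would make it long and the core
short, with $a=\frac12$. Its values on the coroots of the core would then be even.
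But its value is $1$ on a node of $D_m$ that is adjacent to $\gamma$ and not to
$\al_+$. Hence $\Gamma=\Delta(\Psi)\cup\{\gamma,\al_+\}$ is a $\pi$-system.

If $\eta=0$, then $\Gamma$ is $D_{m+1}$ with the chain attached at $\gamma$. So it is
$D_r$ or $B_r^{(1)}$. The first is row 21. In the second, the type of the chain
forces $\al_+$ to be the short node $-e_0$. Then $d(\al_+^\vee)=-4$, contrary to
\eqref{eq:q}.

If $\eta\ne0$, then $\Phi(N_-)=\emptyset$. Also $a=\frac12$, since $\Gamma$ cannot
contain a cycle and a further node. So $\Gamma$ is $D_5$ for $m=3$, and $A_4$ or
$B_4$ for $m=2$. All three satisfy \eqref{eq:q}, and they are rows 22--24.

\subsection{The core $B_3$}

Here $\Phi$ is $B_r$ or $F_4$. In $B_r$, a root that is not orthogonal to $d$ is not
orthogonal to $\Psi^e=A_2$. So $\Psi_+=A_2$, $\Phi(N_-)=\emptyset$ and $\al_+$ is
long. Either $\al_+=\pm(e_i+e_j)$ with $i,j\le3$ and $r=3$, or
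$\al_+=\pm e_i\pm e_4$ and $r=4$. These are rows 25 and 26.

In $F_4$ no root is strongly orthogonal to $B_3$, so $\al_+$ must lie outside $B_4$.
It is then short, hence not adjacent to the long $A_2$. This gives
$d(\al_+^\vee)=\pm3$, whereas $q=1$.

\subsection{Cores of rank two, $G$ simple}

Now $\Psi=\Psi_+=\Phi(N_-)$. The longest element $w_0$ of the Weyl group of the core
fixes $\Psi$ and sends $\{\be_1,\be_2\}$ to its negative. So we may apply it to
$\al_+$.

If $\al_+$ lies in the core, then $\Psi=\emptyset$ and $\Phi=\Phi_c$. Condition
\eqref{eq:q} leaves row 27 for $A_2$, and row 32 with $r=2$ for $B_2$.

Otherwise let $\al'$ be the lowest weight of the irreducible module that
$E_{\al_+}$ generates under the core. Then
$\Gamma=\{\be_1,\be_2,\al'\}\cup\Delta(\Psi)$ is a connected $\pi$-system that
generates $\Phi$. In it, $\Delta(\Psi)$ is attached only to $\al'$.

\emph{Core $A_2$.} Write $\be_1=f_1-f_2$ and $\be_2=f_2-f_3$. Then
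$d=f_1-2f_2+f_3$, and $q$ divides $3$. We may assume that $\al'$ is adjacent to
$\be_2$ and not to $\be_1$. The module is the standard one or its symmetric square.

In the standard module, $d(\al_+^\vee)$ is $1,-2,1$ on $f_1,f_2,f_3$ if $\al_+$ has
the length of the core roots, and it is even if $\al_+$ is shorter. So the lengths
agree and $\al_+=\al'$ up to $w_0$. Then $\Gamma$ is $A_r$ or $C_r$, as in row 28.

For the symmetric square the core is short and $\al'$ is long. So $\Gamma$ is
$C_3$, $F_4$ or $F_4^{(1)}$, with $\Psi=\emptyset$, $A_1$ or $A_2$. Up to $w_0$,
condition \eqref{eq:q} leaves the weights $2f_3$ and $f_2+f_3$. The second is a
short root, so the type of the chain excludes it when $\Psi=A_2$. This gives row 28
for $C_3$, and rows 29 and 30.

\emph{Core $B_2$.} In standard coordinates $d=e_1-2e_2$, so $q=1$. The projection
of $\al_+$ is $\pm e_i$ if $\al_+$ is long and $\frac12(\pm e_1\pm e_2)$ if it is
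short. By \eqref{eq:q} it is $-e_1$ or $-\frac12(e_1+e_2)$ up to $w_0$, so
$\al_+=\al'$. In the long case $\Gamma=B_r$. In the short case $\Gamma$ is $C_r$ or
$C_r^{(1)}$, according to the type of the chain. These are rows 31 and 32.

\emph{Core $A_1\times A_1$.} Here $q\le2$, and $\al'$ is adjacent to both $\be_j$.
So $\Gamma$ is $A_3$, $B_3$, $C_3$ or $C_2^{(1)}$ if $\Psi=\emptyset$, and $D_r$ or
$B_r^{(1)}$ otherwise.
\begin{itemize}
\item $A_3$ and $D_r$ give row 21 with $k=r-1$.
\item In $C_2^{(1)}$ we have $d(\al_+^\vee)\in\{0,\pm4\}$, which violates
\eqref{eq:q}.
\item In $C_3$ we have $d=e_1-e_2-2e_3$ and $q=1$. Up to $w_0$ and sign,
$\al_+=e_2-e_3$. This is row 35.
\item In $B_r^{(1)}$ with both $\be_j$ long, $\al_+$ is long and $\Psi$ contains a
short root. The type of the chain forbids this.
\item There remain $B_3$ and $B_3^{(1)}$ with $\be_1=e_1+e_2$ and $\be_2=-e_3$. Here
$q=2$, and $\Psi$ is $\emptyset$ or $\{\pm(e_1-e_2)\}$. Up to symmetry, $\al_+$ is
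$e_2+e_3$ or $e_2$. These are the four entries of row 34.
\end{itemize}

\subsection{$G=G'\times\SU(2)$}

Let $\be_2$ be the root of $\SU(2)$. We have $q=2$ if $\be_1$ is a long root of
$C_n$, $n\ge1$, and $q=1$ otherwise. If $\al_+$ lies in the core, we get row 38 with
$n=1$. Otherwise we may assume $\be_1(\al_+^\vee)=-q$. Then $\be_1$ followed by the
chain is a $\pi$-system that generates the roots of $G'$.

If $\be_1$ and $\al_+$ have equal length, this system is $A_n$ or $C_n$. If $\al_+$
is longer, it is $B_n$. If $\al_+$ is shorter, it is $C_n$ or $C_n^{(1)}$, and indeed
$q=2$. These are rows 36--38.

In all entries of Table 3 the torus $S$ is regular. So they are primitive by
\eqref{eq:prim}.

\section{$G=\Spin(n)$}

In Sections 6--8, $K$ is a real side, $T$ is chosen in $K$, and $K'$ is the other
side. The kernels are $N$ and $N'$. If $K'$ has maximal rank, $T'\supset S$ is a
maximal torus of $K'$. We claim that $\Spin(n)$, $n\ge5$, gives rows 40--43.

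\subsection{$\la=e_1$}\label{sec:e1}

We work in $\SO(n)$. Its connected subgroups of maximal rank are products of blocks
$\SO(a)$ and $\U(b)$ \cite{BdS}. We first list all sides with this $\la$.

In a side of maximal rank, the block containing the coordinate $e_1$ is $\SO(2k)$
with $k\ge2$, or $\U(k)$ with $k\ge1$. The group $H^0$ is obtained by replacing this
block with $\SO(2k-1)$ or $\U(k-1)$, and the other blocks form the kernel.

For an even side, note that the nonzero $S$-weights of $\fg$ are $\pm e_i\pm e_j$
and $\pm e_i$ with $i,j\ge2$. If the short roots of the side are of the first kind,
its effective factor is a root subgroup $\SU(2)$, since there are no longer weights.
Otherwise they are $\pm e_i$ for $i$ in a set of $k$ indices. By
Lemma \ref{lem:supp}, a root vector is then the wedge product of a weight vector
with a real $S$-fixed vector $w$. So the side has a block $\SO(2k+1)$, formed from a
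block $\SO(2k)$ of $H^0$ and an $H^0$-fixed vector $w$.

Now $K^0=\SO(2m)\times N$ and $H^0=\SO(2m-1)\times N$, with $m\ge2$ and $n>2m$.

\emph{$K'$ even.} A root subgroup as above commutes with $\SO(2m-1)$, so both sides
would lie in $\SO(2m)\times\SO(n-2m)$. Hence $K'$ has a block $\SO(2k+1)$, and
$N=\SO(2k)$ by \eqref{eq:ker}. If $n$ is even, the line $\R w$ is unique and we get
row 40. If $n$ is odd, $H^0$ fixes a plane. Rotating this plane makes $w$ orthogonal
to $\R^{2m}$, so the diagram is not primitive.

\emph{$K'$ of maximal rank.} If $n$ is even, then $S$ is regular. So $K'$ contains
$T$ and hence $K$, which is impossible. Let $n$ be odd, and let $B'$ be the block
$\SO(2k-1)$ or $\U(k-1)$ of $H^0$ that $K'$ enlarges. By \eqref{eq:ker}, $N$ and $N'$
have no common block.

If $B'$ is the block $\SO(2m-1)$, then $N=N'=1$, and rotating the fixed plane
carries $K'$ to $K$. Otherwise $N=B'$ and $N'=\SO(2m-1)$. For $B'=\SO(2k-1)$ this is
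row 40. For $B'=\U(k-1)$ it is row 41; the two extensions of $\U(k-1)$ to $\U(k)$ are
exchanged by $-1\in\SO(2m)$. If $k=1$, then $H$ may be disconnected. The only
elements of the block $\U(1)$ that normalize $\SO(2m)$ are $\pm1$, so $H$ has one or
two components, and both cases occur.

\subsection{The spin weight}

Here $r=3$ or $4$, $\la=\frac12(e_1+\dots+e_r)$, and $S$ is regular. As there is no
fixed point, $K^e$ is $\SO(2m)$, or $r=4$ and $K^e=\Sp(2)\Sp(1)$.

In the latter case we may take $\Phi^e=\gen{e_1,e_2,e_3+e_4}$. Then
$H^0=\Sp(1)\cdot\Delta\Sp(1)\cdot N$. The first factor has the root $e_1-e_2$. The
second is diagonal in the root groups of $e_1+e_2$ and $e_3+e_4$. The group $N$ is
the root group of $e_3-e_4$ or its circle.

\emph{$K'$ of maximal rank.} Then $K'\supset T$, so $K'$ is real too. Neither side
has effective group $\SO(2m)$, since it would lie in the other side. So both are of
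type $\Sp(2)\Sp(1)$, with the same $\Delta\Sp(1)$. As $K'\neq K$, the effective roots
of $K'$ are $\gen{e_1+e_2,e_3,e_4}$. This is row 42.

\emph{$K'$ even, $r=4$.} The restriction of $e_1+e_2$ to $S$ is a root of $H$, after
permuting coordinates. Its Cartan number with the restriction of any $e_i$ is
$\pm\frac43$. So the latter is not a root of $K'$, and $K'\subset\Spin(8)$. If
$K^e=\SO(2m)$, then $K$ also lies in $\Spin(8)$. So $K^e=\Sp(2)\Sp(1)$.

By \eqref{eq:ker}, $\fn$ lies in the effective ideal of $\fk'$. If $N$ is a circle,
this ideal is the root algebra of $e_3-e_4$, and both sides lie in
$\Spin(5)\Spin(4)$. So $N=\SU(2)$. A triality automorphism of $\Spin(8)$ takes $\la$
to $e_1$ and $H$ to $\SO(3)\times\SO(4)$. By Section \ref{sec:e1}, it takes $K'$ to
$\SO(3)\times\SO(5)$. This is row 43.

\emph{$K'$ even, $r=3$.} Now $\Phi^e=\gen{e_1+e_2,e_3}$ and
$H=\Delta\Sp(1)\cdot N$, where $N$ is the root group of $e_1-e_2$ or its circle. For
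the circle, both sides lie in $\Spin(4)\Spin(3)$ as above. Otherwise $K'$ has type
$B_2$, so the roots of $H$ must have equal length. But their squared lengths are
$2$ and $\frac23$.

\section{$G=\Sp(n)$, $n\ge3$}

We claim that a real side gives rows 44 and 45. Here $\la=e_1+e_2$, so
$K^0=\Sp(1)\times\Sp(m)\times N$ and $H^0=\Delta\Sp(1)\times\Sp(m-1)\times N$, with
$m\ge1$. Let $e$ be the restriction of $e_1$ to $S$. The weights $\pm2e$ are the
roots of $\Delta\Sp(1)$. The weights $\pm e\pm e_j$ have multiplicity two. All other
nonzero weights are roots of $\Sp(n-2)$.

If $K'$ is even, its effective factor lies in $\Sp(n-2)$ by
Lemma \ref{lem:supp}(c). Then both sides lie in $\Sp(1)\times\Sp(n-1)$.

If $K'$ is real, its factor $\Sp(1)$ acts on a $\Delta\Sp(1)$-invariant line in
$\mathbb H^2$. The group $\SO(2)\subset\Sp(2)$ centralizes $H$ and is transitive on
these lines. So again the diagram is not primitive.

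Let $K'$ be complex, and use coordinates for $T'$. Then $e_1-e_2$ is a root of $H$,
so the first two coordinates lie in one block of $K'$. Either this block is $\U(2)$
and $K'/H$ is a circle, or $e_1+e_2$ is an extreme weight of a representation of the
block that is transitive on the sphere. In the second case the block is $\U(3)$.

For $\U(2)$, \eqref{eq:ker} gives $N=1$. The group $K^0=\Sp(1)\times\Sp(n-1)$ is its
own normalizer, so $H$ is connected. This is row 44.

For $\U(3)$ we have $H=\Delta\Sp(1)\times\U(1)\times N'$. So \eqref{eq:ker} gives
$N=\U(1)$ and $N'=\Sp(m-1)$. The two possible groups $\U(3)$ are exchanged by
$(-1,1)\in\Sp(1)\times\Sp(m)$, which centralizes $H$. This is row 45.

\section{$G=F_4$}

We claim that a real side gives rows 46--51. Take $\la=e_1$. The $S$-weight spaces
of the half-integral roots have dimension two. The other weight spaces span the Lie
algebra of a subgroup $B=\Spin(9)$, which therefore depends only on $S$. By
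Lemma \ref{lem:supp}(c), $H^0$ and every even side lie in $B$. We name subgroups of
$B$ by their images in $\SO(9)$. The sides contained in $B$ were listed in
Section \ref{sec:e1}. At least one side is not contained in $B$.

The real side has $\be_{1,2}=e_2\pm e_1$, so $e_2$ is a root of $H$. The sides outside
$B$ that are compatible with this are the following.
\begin{center}
\begin{tabular}{|c|c|l|l|l|}\hline
&type&side&$H^0$&kernel\\\hline
(a)&real&$\Spin(9)$&$\SO(7)$&$1$\\
(b)&real&$\Sp(3)\Sp(1)$&$\SO(3)\times\SO(5)$&$1$\\
(c)&real&$\Sp(2)\Sp(1)\SU(2)$&$\SO(3)\times\SO(4)$&$\SU(2)$\\
(d)&real&$\Sp(2)\Sp(1)\U(1)$&$\SO(3)\times\U(2)$&$\U(1)$\\
(e)&complex&$\Sp(3)\U(1)$&$\SO(5)\times\SO(2)$&$1$\\
(f)&complex&$\SU(3)\SU(2)\U(1)$&$\SO(3)\times\U(2)$&$\SU(2)$\\
(g)&complex&$\SU(3)\U(1)\U(1)$&$\SO(3)\times\SO(2)\times\SO(2)$&$\U(1)$\\\hline
\end{tabular}
\end{center}

To see this, note that such a side has a half-integral root, which is short and
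lies in $\Phi^e$. For a real side, $|\la|=1$ then leaves $\Phi^e=B_4$, or
$C_m\times C_1$ with $m=2,3$ and $C_1$ long. For a complex side the added simple
root is half-integral, so it is not orthogonal to any short root of $H$. The
component of $\Psi$ containing these short roots is therefore $\Psi\cap\Phi^e$. It
is $A_1$ or $B_2$, and $\Phi^e$ is a short $A_2$ or $C_3$. In each case at most one
pair of roots is orthogonal to $\la$ and $\Phi^e$, which gives the kernels.

A side (a)--(d) meets $B$ in a group with a block $\SO(8)$ or $\SO(4)$. This block
is formed from the block $\SO(7)$ or $\SO(3)$ of $H^0$ and a fixed unit vector $w$.
The orientation given by $w$ selects the half-spin representation in (a), and the
normal factor $\Sp(1)$ in (b)--(d). So $H^0$ and $w$ determine the side, apart from
the choice of kernel in (c). If $H^0$ fixes a plane, its rotations centralize $H^0$
and are transitive on the vectors $w$.

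We now go through the groups $H^0$, using \eqref{eq:ker}.
\begin{itemize}
\item $\SO(7)$. Take $K$ of type (a). If $K'$ is $\SO(8)$ or of type (a), a rotation
moves it into $K$. There remains $K'=\SO(7)\times\SO(2)$. As $K^0$ is its own
normalizer, $H$ is connected. This is row 46.
\item $\SO(3)\times\SO(5)$. Take $K$ of type (b). Then $K'$ is
$\SO(4)\times\SO(5)\subset K$, or $\SO(3)\times\SO(6)$, or the side (b) belonging to
$-w$. The last two are rows 47 and 48.
\item $\SO(3)\times\SO(4)$. Take $K$ of type (c). Then $K'$ is $\SO(3)\times\SO(5)$
or of type (c). After a rotation, both sides normalize the factor $\Sp(1)$ of $K$.
\item $\SO(3)\times\U(2)$. The real side $\SO(4)\times\U(2)$ has kernel $\U(2)$, so it
cannot be paired with (d) or (f). Hence $K$ is of type (d), and $K'$ is
$\SO(3)\times\SO(4)$, $\SO(3)\times\U(3)$ or (f). The first normalizes the factor
$\Sp(1)$ of $K$. The others are rows 49 and 50.
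\item $\SO(3)\times\SO(2)\times\SO(2)$. The kernel of the real side is the centre of
$H^0$, which contains the kernel of (g). This is impossible.
\item $\SO(5)\times\SO(2)$. Here $K=\SO(6)\times\SO(2)$ and $K'$ is (e). This is
row 51.
\end{itemize}
In rows 49--51, $T'$ is the only maximal torus containing $S$ that normalizes
$\fh$. There are two choices for $K'$, related by the reflection of $\ft'$ in $\fs$.
That reflection is induced by $-1$ in the block $\SO(4)$ or $\SO(6)$ of $K$. So each
row is a single diagram.

\section{$G=G_2$ and $G=G_2\times\SU(2)$}

After Lemma \ref{lem:cc} and Proposition \ref{prop:toric}, three cases are left. We
claim that they give row 52, the $G_2$ entries of rows 20 and 33, and row 39.

If $\la$ is a short root $\al$, we identify an $\al$-string of length four with the
monomials $x^3,x^2y,xy^2,y^3$. The pair $\{x^3,y^3\}$ generates $A_2$. The pairs
$\{x^3,xy^2\}$ and $\{x^2y,y^3\}$ generate $A_1\times A_1$. By
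Lemma \ref{lem:supp}(c), a root vector in this string has three zeros, equally
spaced on a great circle of $\C P^1$. It can be conjugated so that its support is
any one of these three pairs.

\emph{A real side.} Then $K=\SO(4)$ and $H^0=\SO(3)$, whose root vector is such a
cubic. It is not a monomial in any coordinates, so $K'$ is not complex. No even
sphere has isotropy algebra $\su(2)$. So $K'$ is another $\SO(4)$ containing $H$.

These subgroups correspond to the axes for which the support is an orthogonal pair,
that is, to the axes through the three zeros. The stabilizer of the zeros in
$\SU(2)_\al$ normalizes $H$ and induces all permutations of them. So there is one
diagram with $K'\ne K$, namely row 52.

\emph{$K_+$ complex, $K_-$ even, not toric.} Now $H^0=S$. Suppose first that $S$ is
regular. The support of $v$ is then a base of $A_1\times A_1$, $A_2$ or $G_2$. In the
first two cases $d$ is a multiple of a root, which is excluded. So $d=\al_1-\al_2$.
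Its values on the positive coroots are $5,-3,2,-4,1,-1$, the last two for the roots
$2\al_1+\al_2$ and $3\al_1+2\al_2$. As in Section 5 we get rows 20 and 33.

If $S$ is singular, then $v$ is a cubic as above. Suppose $\SU(2)_\al$ normalizes
$H$. If $l_+=3$, one of $\pm\al_+$ lies in the string, and we conjugate $v$ so that
its support is a pair containing this root. If $l_+=1$, we use any of the pairs. If
$\SU(2)_\al$ does not normalize $H$, then $l_+=1$ and $v$ is an eigenvector of the
element in \eqref{eq:g}. So its support is already one of the three pairs. In every
case the diagram fails to generate.

\emph{$G=G_2\times\SU(2)$.} In the notation of Section 5 we have $q=1$, $l_+\ge3$
and $\be_1(\al_+^\vee)=\pm1$. If $\Psi=\emptyset$, then $\be_1$ and $\al_+$ generate
$G_2$. So $\be_1$ is short, and $\al_+$ may have either length. If
$\Psi\ne\emptyset$, then $\Phi_+$ is the long $A_2$, and $\be_1\perp\Psi$ is short.
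This gives row 39.

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sections 2--9 show that the list is complete, and that each entry is a group
diagram. In each entry one side is connected of maximal rank and the other sphere
has dimension at least two. So $M$ is simply connected, and $\chi(M)>0$. Minimality
is clear. Primitivity has been checked for Tables 1--3.

The diagrams of Table 4 are generating:
\begin{itemize}
\item In rows 41 and 45 the sides generate an irreducible subgroup of maximal rank
that is not $\U(n)$, hence all of $G$.
\item In rows 49--51 the generated subalgebra contains $\ft$ and $\ft'$, hence
$\su(2)_\al$. So it contains the whole $S$-weight space of every weight of either
side. The roots in these spaces, together with $\al$, generate the root lattice.
\item In the other rows, the identity component of one side is a maximal connected
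subgroup that does not contain that of the other.
\end{itemize}
If one side is real and the other complex, the normalizer of $\fh$ is $\fh+\ft'$,
which lies in the complex side. In row 53, $N_G(H)^0=\U(2)$. In the remaining rows
$N_G(H)^0=H$. So \eqref{eq:prim} applies.

Finally, the length of $\la$ and the conjugacy classes of the sides, up to
automorphisms of $G$, are invariants of the action. Inspection shows that they
separate the entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Write $G=G^1\times G^2$, where $G^1$ acts minimally with the same orbits. The action
is a normal extension of that of $G^1$ \cite[\S1]{Ho}, whose diagram is
$H^1=H\cap G^1$, $K^1_\pm=K_\pm\cap G^1$. Since $H$ projects onto $G^2$, the
intersection $\fh\cap\fg^2$ is an ideal of $\fg$, and so it is zero. As $H$ has corank
one, $G^2$ has rank one. Also $\fg^2\subset\fk_+$.

Let $\mathfrak p$ be the projection of $\fh$ to $\fg^1$. It lies in $\fk_+^1$, it
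normalizes $\fh^1$ and $\fk^1_\pm$, and $\mathfrak p/\fh^1\cong\fg^2$. We have
$\fk_\pm\subset\fk_\pm^1+\mathfrak p+\fg^2$, so the diagram of $G^1$ is generating.

The normalizer of $\fh^1$ in $\fg^1$ has rank at most one modulo $\fh^1$. If it equals
$\mathfrak p$, then $G^1$ acts primitively by \eqref{eq:prim}. Otherwise $G^2$ is a
circle, and a maximal torus of $\mathfrak p$ makes the diagram of $G^1$ toric. By
Propositions \ref{prop:nonsimple} and \ref{prop:toric}, the action of $G^1$ is then
elementary or appears in Tables 1, 2 or 5. (For $G^1=\SU(2)$, a generating toric
diagram has a fixed point.)

Conversely, if $M\to G/L$ is equivariant, then $G^1$ is transitive on $G/L$. So
normal extensions of primitive actions are primitive. For the extension of an entry
of Table 5, the torus of $H$ is the kernel of $(t,z)\mapsto\la(t)z^{-1}$ on
$T\times S^1$. This character is not a multiple of a root, so \eqref{eq:prim}
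applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Among all diagrams of $M$, choose one for which the group $L$ generated by $K_\pm$
has least dimension. Then $L$ is connected of maximal rank, and $M=G\times_LF$,
where $F$ is the primitive $L$-manifold with the same isotropy groups. We have
$\chi(M)=\chi(G/L)\chi(F)$.

By van Kampen's theorem, $\pi_1(M)$ is the quotient of $\pi_1(G/K_+)$ by the normal
closure of the image of $\pi_1(K_-/H)$, and likewise for $F$. Since $K_+$ has maximal
rank, $\pi_1(G/K_+)=\pi_0(K_+)=\pi_1(L/K_+)$. Hence $\pi_1(F)=\pi_1(M)$, and
Theorems \ref{thm:main} and \ref{thm:ext} apply to $F$. The same two identities
prove the converse.
\end{proof}

\appendix
\section{Appendix}
\subsection{The result}

The group $G$ is simply connected, with maximal torus $T$ and base $\Delta$. In
Tables 1, 2, 3 and 5, $K_+$ is the connected subgroup containing $T$ with roots
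$\Phi_+$. Let $S=\ker\la\subset T$. The group $H$ is the kernel of $\la$ on the
connected subgroup containing $T$ with roots $\Phi_+\cap\la^\perp$. Where a number
$j$ is given, use $j\la$ in place of $\la$.

In Tables 1, 2 and 5, $K_-$ is connected with roots $\Phi_-$. Its maximal torus is
$S$ if $\la\perp\Phi_-$, and $T$ otherwise. A pair $(\al_+,\al_-)$ stands for
$\Phi_\pm=\gen{\Delta\setminus\{\al_\mp\}}$. Each choice of a sign or of an
alternative is a separate entry.

\renewcommand\arraystretch{1.2}
\begin{center}\small
\textbf{Table 1}\\[2pt]
\begin{tabular}{|r|l|l|l|}\hline
&$G$&$(\al_+,\al_-)$&$\la$\\\hline
1&$A_r$, $r\ge2$&$(\al_i,\al_{i+1})$, $2i\le r$&$\om_i\pm\om_{i+1}$ (only $-$ if $r=2$)\\
2&$A_r$, $r\ge3$&$(\al_1,\al_r)$&$\om_1-\om_r$\\
3&$B_r$, $r\ge3$&$(\al_{r-1},\al_r)$&$\om_{r-1}\pm\om_r$\\
4&$B_3$&$(\al_1,\al_3)$&$\om_1\pm\om_3$\\
5&$C_r$, $r\ge2$&$(\al_i,\al_{i+1})$, $i<r$&$\om_i\pm\om_{i+1}$\\
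6&$D_r$, $r\ge4$&$(\al_{r-1},\al_r)$&$\om_{r-1}\pm\om_r$\\
7&$F_4$&$(\al_2,\al_3)$&$\om_2\pm\om_3$\\
8&$G_2$&$(\al_1,\al_2)$&$\om_1+\om_2$\\
9&$A_r$, $r\ge2$&$(\al_2,\al_1)$&$\om_2$\\
10&$B_r$, $r\ge3$; $C_r$, $r\ge2$&$(\al_{r-1},\al_r)$&$\om_{r-1}$\\
11&$G_2$&$(\al_1,\al_2)$; $(\al_2,\al_1)$&$\om_1$; $\om_2$ respectively\\\hline
\end{tabular}
\end{center}

\begin{center}\small
\textbf{Table 2}\\[2pt]
\begin{tabular}{|r|l|l|l|l|}\hline
&$G$&$\Phi_+$&$\Phi_-$&$\la$\\\hline
12&$C_r$, $r\ge3$&$\gen{e_i-e_r:i<r}$&$\gen{e_i+e_r:i<r}$&$\om_{r-1}$\\
13&$B_3$&$\gen{e_1,e_2}$&$\gen{e_1-e_2,e_3}$&$\om_3$\\
14&$B_4$&$\gen{e_1,e_2,e_3-e_4}$&$\gen{e_1-e_2,e_3,e_4}$&$\om_4$\\
15&$F_4$&$\Phi\cap(e_1-e_2)^\perp$&$\Phi\cap(e_1+e_2)^\perp$&$e_1$\\
16&$C_{a+b+1}$, $1\le a\le b$&$C_{a+1}\times C_b$&$C_a\times C_{b+1}$&$e_{a+1}$\\
17&$C_3$&$\gen{e_1-e_2,2e_2,2e_3}$&$\gen{\al_2,\al_3}$&$e_1$\\\hline
\end{tabular}
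\end{center}

In Table 3, $\la$ is the primitive weight proportional to $\be_1-\be_2$. The group
$K_-$ is generated by $H$ and the three-dimensional subgroup with root vector
$c_1E_{\be_1}+c_2E_{\be_2}$, where $c_1c_2\neq0$ and $\sum|c_i|^2(\be_i,\la)=0$. In
rows 36--39, $\be$ is the root of the factor $A_1$.

\begin{center}\footnotesize
\textbf{Table 3}\\[2pt]
\begin{tabular}{|r|l|l|l|c|}\hline
&$G$&$\be_1,\be_2$&$\Phi_+$&$l_-$\\\hline
18&$D_r$, $r\ge2$&$e_2\pm e_1$&$\Phi\cap e_1^\perp$, with $j=1,2$&$2r-2$\\
19&$B_3$&$e_1+e_2,\,-e_3$&$\gen{\al_1,\al_2}$, with $j=1,2$&6\\
20&$A_2$; $C_2$; $G_2$&$\al_1,\al_2$&$\emptyset$, with $j=1$, or $j=3$ for $A_2$&2\\
21&$D_r$, $2\le k<r$&$e_{k+1}\pm e_k$&$\gen{\al_1,\dots,\al_{k-1},\ e_a\pm e_b\ (k<a<b)}$&$2r-2k$\\
22&$D_5$&$e_1+e_2,\,-e_3-e_4$&$\gen{\al_1,\al_2,\al_3,\al_4}$&6\\
23&$A_4$&$e_1-e_3,\,e_4-e_2$&$\gen{\al_1,\al_3,\al_4}$&4\\
24&$B_4$&$e_1-e_3,\,e_4-e_2$&$\gen{\al_1,\al_3,\al_4}$&4\\
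25&$B_3$&$e_1+e_2,\,-e_3$&the long roots&6\\
26&$B_4$&$e_1+e_2,\,-e_3$&$\gen{\al_1,\al_2,\al_3}$&6\\
27&$A_2$&$\al_1,\al_2$&$\gen{\al_1}$&2\\
28&$A_r$; $C_r$, $r\ge3$&$\al_1,\al_2$&$\gen{\al_3,\dots,\al_r}$&2\\
29&$C_3$&$\al_1,\al_2$&$\gen{\al_2+\al_3}$&2\\
30&$F_4$&$\al_3,\al_4$&$\gen{\al_1,\al_2}$; $\gen{\al_1,\al_2+\al_3}$; $\gen{\theta,\al_1,\al_2}$&2\\
31&$B_r$; $C_r$, $r\ge3$&$\al_{r-1},\al_r$&$\gen{\al_1,\dots,\al_{r-2}}$&2\\
32&$C_r$, $r\ge2$&$\al_{r-1},\al_r$&$\gen{\theta,\al_1,\dots,\al_{r-2}}$&2\\
33&$G_2$&$\al_1,\al_2$&$\gen{2\al_1+\al_2}$; $\gen{3\al_1+2\al_2}$&2\\
34&$B_3$&$e_1+e_2,\,-e_3$&$\gen{e_2+e_3}$; $\gen{e_2}$; $\gen{\al_1,e_2+e_3}$; $\gen{\al_1,e_2}$&2\\
35&$C_3$&$\al_1,\al_3$&$\gen{\al_2}$&2\\\hline
36&$A_n\times A_1$, $n\ge2$;&$\al_1,\be$&$\gen{\al_2,\dots,\al_n}$&2\\
&$C_n\times A_1$, $n\ge3$&&&\\
37&$B_n\times A_1$; $C_n\times A_1$, $n\ge2$&$\al_n,\be$&$\gen{\al_1,\dots,\al_{n-1}}$&2\\
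38&$C_n\times A_1$, $n\ge1$&$\al_n,\be$&all roots of $C_n$&2\\
39&$G_2\times A_1$&$\al_1,\be$&$\gen{\al_2}$; $\gen{\al_1+\al_2}$; the long roots of $G_2$&2\\\hline
\end{tabular}
\end{center}

The embeddings in Table 4 are those of Sections 3 and 6--9. Subgroups of $\SO(n)$
stand for their preimages in $\Spin(n)$, or in $\Spin(9)\subset F_4$. In row 40,
$m\ge2$ and $n-2m\ge2$, with $4m\le n+1$ if $n$ is odd. In row 41, $n=2m+2k-1$ with
$m\ge2$ and $k\ge1$. For $k=1$ there is a second entry, in which $H$ and the first
side are extended by $-1\in\U(1)$. In rows 44 and 45, $n\ge3$. The symbol $\tau$
denotes triality.

\begin{center}\scriptsize
\textbf{\small Table 4}\\[2pt]
\begin{tabular}{|r|l|l|l|l|}\hline
&$G$&$H$&\multicolumn{2}{c|}{the two sides}\\\hline
40&$\Spin(n)$&$\SO(2m-1)\SO(n-2m)$&$\SO(2m)\SO(n-2m)$&$\SO(2m-1)\SO(n-2m+1)$\\
41&$\Spin(n)$&$\SO(2m-1)\U(k-1)$&$\SO(2m)\U(k-1)$&$\SO(2m-1)\U(k)$\\
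42&$\Spin(9)$&$\tau(\SO(3)\SO(4))$&$\SO(5)\SO(4)$&$\SO(4)\SO(5)$\\
43&$\Spin(9)$&$\tau(\SO(3)\SO(4))$&$\SO(5)\SO(4)$&$\tau(\SO(3)\SO(5))$\\
44&$\Sp(n)$&$\Delta\Sp(1)\Sp(n-2)$&$\Sp(1)\Sp(n-1)$&$\U(2)\Sp(n-2)$\\
45&$\Sp(n)$&$\U(1)\Delta\Sp(1)\Sp(n-3)$&$\U(1)\Sp(1)\Sp(n-2)$&$\U(3)\Sp(n-3)$\\
46&$F_4$&$\SO(7)$&$\Spin(9)$&$\SO(7)\SO(2)$\\
47&$F_4$&$\SO(3)\SO(5)$&$\Sp(3)\Sp(1)$&$\SO(3)\SO(6)$\\
48&$F_4$&$\SO(3)\SO(5)$&$\Sp(3)\Sp(1)$&the other $\Sp(3)\Sp(1)$\\
49&$F_4$&$\SO(3)\U(2)$&$\Sp(2)\Sp(1)\U(1)$&$\SO(3)\U(3)$\\
50&$F_4$&$\SO(3)\U(2)$&$\Sp(2)\Sp(1)\U(1)$&$\SU(3)\SU(2)\U(1)$, side (f)\\
51&$F_4$&$\SO(5)\SO(2)$&$\SO(6)\SO(2)$&$\Sp(3)\U(1)$\\
52&$G_2$&$\SO(3)$&$\SO(4)$&another $\SO(4)$\\
53&$G_2$&$\SU(2)\cdot\Z_2$&$\U(2)$&$\SU(3)\cdot\Z_2$\\\hline
\end{tabular}
\end{center}

The diagrams of Table 5 are not primitive, but their normal extensions by the
circle $T/S=TH/H$ are.

\begin{center}\small
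\textbf{Table 5}\\[2pt]
\begin{tabular}{|r|l|l|l|}\hline
&$G$&$(\al_+,\al_-)$, or $\Phi_+$ and $\Phi_-$&$\la$\\\hline
54&$A_r$, $r\ge2$&$(\al_1,\al_r)$&$\om_1+\om_r$\\
55&$C_r$, $r\ge2$&$(\al_2,\al_1)$&$\om_2$\\
56&$G_2$&$(\al_1,\al_2)$&$\om_1-\om_2$\\
57&$C_r$, $r\ge2$&$\gen{e_i-e_r:i<r}$, $\gen{e_i+e_r:i<r}$&$e_r$\\
58&$C_r$, $r\ge3$&$\Phi\cap e_2^\perp$, $\Phi\cap e_1^\perp$&$e_1+e_2$\\
59&$G_2$&$\gen{\al_1}$, $\gen{\al_1+\al_2}$&$2\al_1+\al_2$\\\hline
\end{tabular}
\end{center}

\subsection{The exceptional groups}

The Euler characteristic is a sum of quotients of Weyl group orders. For the eight
primitive actions of $G_2$ and the twelve of $F_4$ one finds the following values.

\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
$G_2$, row&8&11 (twice)&20&33 (twice)&52&53\\\hline
$\dim M$&14&14&14&14&12&12\\
$\chi(M)$&12&6&12&6&6&7\\\hline
\end{tabular}\\[8pt]
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}\hline
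$F_4$, row&7 (twice)&15&30&46&47&48&49, 50&51\\\hline
$\dim M$&46&42&48, 48, 44&32&40&40&46&42\\
$\chi(M)$&192&48&192, 144, 48&27&36&24&168&72\\\hline
\end{tabular}
\end{center}

\end{document}
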